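\documentclass[aps,prl,onecolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lth}{\lambda_{\rm th}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nn}[2]{|\!|\!|#1|\!|\!|_{#2}}
\newcommand{\wn}[1]{[\![#1]\!]}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sX}{\mathsf{X}}

\begin{document}

\title{Exact Shape of the Phase Boundary of Branching and Annihilating
Random Walks at Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously how the phase boundary of the process
$A\xrightarrow{\sigma}2A$, $2A\xrightarrow{\lambda}\varnothing$ leaves the
axis $\sigma=0$ in every dimension $d\ge3$. It starts at the threshold $\lth$
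predicted by field theory. In $d=3$ it does not have the finite slope found
in earlier approximations, but is tangent to the axis:
$\lambda_c-\lth\sim A_3\,\sigma\ln(1/\sigma)$, with an amplitude that we obtain
in closed form. For $d\ge4$ the correction is linear, with a coefficient given
by a three-walker problem. We also prove that the single-site approximation
bounds the active phase, which rules out a straight asymptote at weak
diffusion.
\end{abstract}

\maketitle

The position of a transition line depends on every scale between the lattice
spacing and the correlation length. For systems with an absorbing state it is
usually obtained from simulations, or from truncations whose error is unknown.
Even when a small parameter is available, the expansion must be pushed to the
edge of the critical region, where it breaks down. In this Letter we carry out
such an expansion with full control of the errors for a standard
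reaction-diffusion model, and find a singularity in its three-dimensional
phase diagram.

The model is the branching and annihilating random walk (BARW) on
$\mathbb{Z}^d$. Each particle hops to each neighbouring site at rate $D$ and
splits in two at rate $\sigma$, and a site with $n$ particles loses a pair at
rate $\lambda n(n-1)$. We set $D=1$, and call the system active if the progeny
of one particle survives with positive probability. Perturbation theory in
$\lambda$ suggested that it is always active for $d>2$ \cite{cardy}. Canet,
Chat\'e and Delamotte \cite{ccd} found instead, by nonperturbative
renormalisation and by simulation for $d\le6$, an absorbing phase beyond a
threshold $\lth$, bounded by nearly straight lines. Canet and Hilhorst
\cite{ch} reproduced this picture, with a finite slope at threshold, in a
single-site approximation. They asked whether that approximation bounds the
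true population. Benitez and Wschebor \cite{bw} then located the zero of the
inverse response function to first order in $\sigma$ and obtained
\begin{equation}
\lth=\frac1{G(0)},\qquad G=\int_0^\infty p_t\,\dd t ,
\label{th}
\end{equation}
where $p_t$ is the heat kernel of the lattice Laplacian $\Delta$. In $d=3$ this
gives $\lth\simeq3.957$. First-order expansions of critical curves have been
proved for other models, such as voter model perturbations \cite{cdp} and the
rapidly stirred contact process \cite{bm}. For BARW we know of no proof of
(\ref{th}), and of no exact result on the line beyond its end point.

Here we prove (\ref{th}) and determine the next term. For each $\sigma>0$ the
system is active below a single value $\lambda_c(\sigma)$ and absorbing above
it. Our main result is that, as $\sigma\to0$,
\begin{align}
\lambda_c&=\lth+[A_3+o(1)]\,\sigma\ln\frac1\sigma, &
A_3&=\frac{4\pi-3\sqrt3}{96\pi^3}\,\lth^3\simeq0.153 && (d=3),
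\label{main3}\\
\lambda_c&=\lth+[A_d+o(1)]\,\sigma, &
A_d&=4\sum_{r}\pi_2(r)\,[2\pi_3(r)-\pi_2(r)] && (d\ge4).
\label{main4}
\end{align}
Here $\pi_2(r)$ and $\pi_3(r)$ are the probabilities that walkers started at
$(0,r)$ and at $(0,0,r)$, respectively, eventually merge into one, when each
pair on a site coalesces at rate $2\lth$. We also answer the question of
Ref.~\cite{ch}, and deduce that in every dimension
\begin{equation}
\lambda>4d\,(e/2)^{\sigma/\lambda}
\quad\Longrightarrow\quad\text{the system is absorbing.}
\label{weak}
\end{equation}
The proof of (\ref{main3}) and (\ref{main4}) uses the dualities of Athreya and
Swart \cite{as}. It adapts three classical ideas: tree bounds \cite{an}, the
skeleton inequalities and continuity argument devised for $\phi^4_3$ theory
\cite{bfs}, and the second-moment method for weighted particles \cite{gr}.

We begin with the dual description. Besides the BARW $n_t$, consider a process
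$\xi_t$ whose particles hop in the same way, split at rate $2\sigma$, die at
rate $\sigma$, and coalesce ($2A\to A$) at rate $2\lambda$ per pair on a site.
Consider also the field $Y_t(x)\in[0,2]$ that solves the It\^o equation
\begin{equation}
\dd Y=[\Delta Y+\sigma Y(1-Y)]\,\dd t+\sqrt{2\lambda Y(2-Y)}\,\dd B ,
\label{sde}
\end{equation}
with an independent Brownian motion at each site. Write
$f^n=\prod_xf(x)^{n(x)}$. Propositions 1 and 2 of Ref.~\cite{as} state that,
for finite $n_0$ and $\xi_0$,
\begin{equation}
\E\,(1-Y_0)^{n_t}=\E\,(1-Y_t)^{n_0},\qquad
\E\,(1-Y_0/2)^{\xi_t}=\E\,(1-Y_t/2)^{\xi_0},
\label{dual}
\end{equation}
and that if $\xi_0$ is Poisson with intensity $\sigma Y_0/\lambda$, then
$\xi_t$ is Poisson with random intensity $\sigma Y_t/\lambda$. Start both
particle systems from one particle at the origin. The choice $Y_0\equiv1$ gives
$\mathbb{P}(n_t\ne0)=2\,\E[1-2^{-|\xi_t|}]$, so one survives if and only if the
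other does. The terms linear in $Y_0$ show that they have the same mean density
$\tau_t(x)$, and hence the same mean population $N_t$.

Unlike $n_t$, the process $\xi_t$ is monotone: raising $\lambda$ or adding
deaths can only decrease it \cite{as}. This gives the existence of $\lambda_c$.
It can also be coloured. Give each initial particle $i$ its own colour, let
offspring inherit all the colours of their parent, and take the union of the
colours at each coalescence. The particles $\xi^i_t$ that carry colour $i$ then
form an autonomous copy of the process started from $i$ alone. In particular
$N_{t+s}\le N_tN_s$, so the system is absorbing as soon as $N_T<1$ for some
$T$.

We shall compute $N_T$ at a time $T$ just short of the critical regime. Set
\[
(\alpha,\ell,T)=\bigl(\tfrac32,\ \ln\tfrac1\sigma,\ \sigma^{-2}\ell^{-3/2}\bigr)
\ \text{ if } d=3,\qquad
(\alpha,\ell,T)=\bigl(\tfrac74,\ 1,\ \sigma^{-3/2}\bigr)\ \text{ if } d\ge4 .
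\]
Fix a real $\theta$, take $\lambda=\lth+\theta\sigma\ell$, and put
$\delta=\lambda/\lth-1$. We write $\jb t=1+t$, and $\lesssim$ for an inequality
up to a constant that depends only on $d$ and $\theta$. In both cases
\begin{equation}
\epsilon:=\sigma^2\ell T\to0,\qquad \sigma T^{2-\alpha}=o(\epsilon),\qquad
\int_0^T\jb u^{2-2\alpha}\dd u\lesssim\ell .
\label{scales}
\end{equation}
We denote spatial convolution by $*$, space-time convolution by $\star$, the
scalar product by $(f,f')$, and the unit mass at $x$ by $\one_x$. Two norms
will be used:
\[
\nn ft=\|f\|_1+\jb t^{\alpha}\|f\|_\infty,\qquad
\wn Z=\sup_{u\ge0,\,f\ne0}\ \jb u^{\alpha-1}\frac{(|f|,|Z|)}{\nn fu}.
\]
If $Z$ depends on time, $\wn Z$ includes a supremum over $t\le T$. The symbol
$g_t$ stands for a \emph{kernel of age $t$}, meaning any nonnegative function
with $\nn{g_t}t\lesssim1$. It may change from one occurrence to the next. An
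example is $p_t$. Since $\nn{f*f'}{s+t}\lesssim\nn fs\nn{f'}t$, convolution
adds ages. Moreover
\begin{equation}
(g_u,g_s)\lesssim\jb{u+s}^{-\alpha},\qquad
\wn{\textstyle\int_0^\infty g_s\,\dd s}\lesssim1,\qquad
\|g_u*Z\|_\infty\lesssim\jb u^{1-\alpha}\wn Z .
\label{rules}
\end{equation}
The two estimates that we need are
\begin{gather}
m_t:=\nn{\tau_t-p_t}t\lesssim\sigma\jb t^{2-\alpha}+\sigma^2\ell t\lesssim\epsilon
\qquad(t\le T),
\label{key1}\\
N_T=1+\epsilon\Bigl[\frac{A_d-\theta}{2\lth}+o(1)\Bigr].
\label{key2}
\end{gather}
For $\theta>A_d$, Eq.~(\ref{key2}) gives extinction at once. We prove
(\ref{key1}), then (\ref{key2}), and then survival for $\theta<A_d$.

Both estimates come from an exact equation for the moments of $Y$. Let
\[
\M_t[\Psi]=\lim_{y\to0}y^{-1}\,\E[\Psi(Y_t)\mid Y_0=y\one_0],\qquad
M_k(x_1,\dots,x_k;t)=\M_t[Y(x_1)\cdots Y(x_k)] .
\]
By (\ref{dual}) these limits exist and $M_1=\tau$. By the Poisson property, the
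density of ordered pairs of distinct particles of $\xi_t$ is
$\tau^{(2)}_t=(\sigma/\lambda)M_2$. Let $U_u(x)$ be the mean of $Y_u(x)$ as a
function of the initial field $Y$, and let $R_u(x,z)=\partial U_u(x)/\partial
Y(z)$. By (\ref{dual}), with $\xi$ started from one particle at $x$,
\[
U_u(x)=2\,\E[1-(1-Y/2)^{\xi_u}],\qquad
R_u(x,z)=\E[\xi_u(z)(1-Y/2)^{\xi_u-\one_z}].
\]
Both are nonnegative, and the first two inclusion-exclusion inequalities give
\begin{equation}
\begin{split}
0\le\tau_u(x-z)-R_u(x,z)&\le\tfrac12\sum_{z'}\tau^{(2)}_u(z-x,z'-x)\,Y(z'),\\
0\le(\tau_u*Y)(x)-U_u(x)&\le\tfrac14\sum_{z',z''}\tau^{(2)}_u(z'-x,z''-x)\,Y(z')Y(z'').
\end{split}
\label{bonf}
\end{equation}
Evaluated on $Y_s$, the function $U_{t-s}(x)$ is a bounded martingale in $s$
that ends at $Y_t(x)$. It\^o's formula for a product of $k=2$ or $3$ such
martingales yields
\begin{equation}
M_k=2\lambda\sum_{i<j}\int_0^t\dd u\sum_z\M_{t-u}\Bigl[Y(z)(2-Y(z))\,
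R_u(x_i,z)R_u(x_j,z)\prod_{l\ne i,j}U_u(x_l)\Bigr].
\label{skel}
\end{equation}
The initial term is $O(y^k)$ and drops out. The limit $y\to0$ passes under the
sums because $R$ and $U$ are uniform limits of polynomials in $Y$, and
$\E Y_s(z)\le y\tau_s(z)$. Using $R\le\tau$ and $U\le\tau*Y$ we get the tree
bound
\begin{equation}
M_2(x_1,x_2;t)\le4\lambda\int_0^t\dd u\sum_z\tau_u(x_1-z)\tau_u(x_2-z)\tau_{t-u}(z).
\label{tree}
\end{equation}
In the same way $M_3$ is bounded by three trees with two vertices each.

We now bound the error made by linearising (\ref{skel}). The function $m_t$ is
continuous and $m_0=0$. We work at times $t\le T$ before $m_t$ first reaches
$1$, so that $\tau_t$ is a kernel of age $t$. Let $\cT_k$ denote any bounded
combination, with nonnegative weights, of binary trees rooted at the origin at
time $0$ and with $k$ leaves at a given later time. Vertices are summed over
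space and integrated over time, and each line carries a kernel whose age is its
duration. Thus $M_k\lesssim\cT_k$. For $k=1,2$, a leaf can be removed at a
known cost, uniformly in $v$:
\begin{equation}
\sum_{z'}\tau_a(v-z')\,\cT_{k+1}(z_1,\dots,z_k,z')
\lesssim\jb a^{1-\alpha}\,\cT_k(z_1,\dots,z_k).
\label{leaf}
\end{equation}
Indeed, if the line that ends at $z'$ has duration $s$, its convolution with
$\tau_a$ is $\lesssim\jb{a+s}^{-\alpha}$. Once it is replaced by this constant,
the vertex from which it issued simply joins two lines into one. The integral
over $s$ then gives $\jb a^{1-\alpha}$.

Bound $\tau^{(2)}_u=(\sigma/\lambda)M_2$ by (\ref{tree}), apply (\ref{leaf}) to
its branch that ends at $z'$, and integrate over the duration $a\le u$ of that
branch. The result is
\[
\sum_{z'}\tau^{(2)}_u(z-x,z'-x)\,\cT_{k+1}(z,\dots,z')\lesssim
\sigma\jb u^{2-\alpha}g_u(x-z)\,\cT_k(z,\dots),
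\]
where the right side may be an average of such products. By (\ref{bonf}),
replacing one $R$ by $\tau$, or one $U$ by $\tau*Y$, in (\ref{skel}) therefore
produces an error bounded by a tree with the extra weight
$\sigma\jb u^{2-\alpha}$. Replacing one $\tau_u$ by $p_u$ produces the extra
weight $m_u$. Hence
\begin{equation}
M_k=2\lambda\sum_{i<j}\int_0^t\dd u\sum_zp_u(x_i-z)p_u(x_j-z)\,
\M_{t-u}\Bigl[Y(z)(2-Y(z))\prod_{l\ne i,j}(p_u*Y)(x_l)\Bigr]+\cE_k .
\label{lin}
\end{equation}
Here $|\cE_k|$ is bounded by $\cT_k$ with the extra weight
$\omega_u=m_u+\sigma\jb u^{2-\alpha}$, where $u$ is the time between the last
vertex and the leaves. For $\sigma=0$ the error vanishes.

To prove (\ref{key1}), take $k=2$ and $x_1=x_2=x$. With $\psi_t(x)=M_2(x,x;t)$
and $b_u=2\lambda p_u^2$, Eq.~(\ref{lin}) reads
\[
\psi=b\star(2\tau-\psi)+e,\qquad
\nn{e_t}t\lesssim I_t:=\int_0^t\omega_u\jb u^{-\alpha}\dd u .
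\]
Let $\kappa_u(z)$ be the density of the time and place at which two walkers
started at the origin coalesce. Then $0\le\kappa\le b$, and a decomposition at
the first coalescence gives $b=\kappa+\kappa\star b$. So $1-\kappa$ is the
convolution inverse of $1+b$, and
\begin{equation}
\psi=2\kappa\star\tau+(1-\kappa)\star e .
\label{psi}
\end{equation}
Let a bar denote the sum over space, and put
$\Pi_t=\int_0^t\bar\kappa_u\,\dd u$. As
$\int_0^\infty\bar b_u\,\dd u=\lambda G(0)=1+\delta$, we have
\begin{equation}
1-2\Pi_t=-\frac{\delta}{2+\delta}+O(\jb t^{1-\alpha}).
\label{Pi}
\end{equation}
The threshold is thus the point where two siblings recombine with probability
one half. By (\ref{sde}), $\partial_t\tau=\Delta\tau+\sigma(\tau-\psi)$, so that
\begin{equation}
\tau=p+\sigma K\star\tau-\sigma p\star(1-\kappa)\star e,\qquad K=p\star(1-2\kappa).
\label{dyson}
\end{equation}

The kernel $K$ is small at large times. To see this, write
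\begin{equation}
K_t=(1-2\Pi_t)\,p_t+2\int_0^t(\bar\kappa_up_t-\kappa_u*p_{t-u})\,\dd u .
\label{Ksplit}
\end{equation}
The function $\kappa_u$ is even, and
$\sum_z(u+|z|^2)\kappa_u(z)\lesssim\jb u^{1-\alpha}$. The time derivative and
the second differences of $p_t$ have norm $\lesssim1/\jb t$. By Taylor's
formula, the norm $\nn\cdot t$ of the integrand is
$\lesssim\jb u^{1-\alpha}/\jb t$ for $u\le t/2$. For $u>t/2$ it is
$\lesssim\jb u^{-\alpha}$. Therefore
\begin{equation}
\nn{K_t}t\lesssim|\delta|+\jb t^{1-\alpha},
\label{K}
\end{equation}
and the same argument gives the same bound for $p\star(1-b)$. Now (\ref{dyson})
implies $m_t\lesssim\sigma\jb t^{2-\alpha}+\sigma^2\ell t+\sigma tI_t$.
Inserting this in the definition of $I_t$ and using (\ref{scales}), we find
$I_t\lesssim\sigma\ell+\sigma T^{2-\alpha}I_t$. Hence $I_t\lesssim\sigma\ell$
for small $\sigma$. This gives (\ref{key1}). In particular $m_t$ cannot reach
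$1$ before $T$, so all the bounds above hold for $t\le T$.

We turn to (\ref{key2}), which requires the three-point function. Define
\[
C_t(r)=\sum_xM_2(x,x+r;t),\quad H_t(r)=\sum_xM_3(x,x,x+r;t),\quad
F=C-H,\quad \nu_t=2N_t-C_t(0).
\]
It\^o's formula gives $\dot N=\sigma(\nu-N)$ and
$\dot C=2\Delta C+2\lambda\nu\one_0+2\sigma F$. At $r=0$ the second equation
becomes $2N-\nu=\bar b\star\nu+2\sigma J$, where
\[
J_t=\cJ_t[F],\qquad \cJ_t[Z]:=\int_0^t(p_{2w},Z_{t-w})\,\dd w .
\]
Thus $\nu=2(1-\bar\kappa)\star(N-\sigma J)$, and we obtain the exact relation
\begin{equation}
N_T-1=\sigma\int_0^T(1-2\Pi_{T-t})N_t\,\dd t
-2\sigma^2\int_0^T(1-\Pi_{T-t})J_t\,\dd t .
\label{NT}
\end{equation}
By (\ref{scales}), (\ref{key1}) and (\ref{Pi}), the first term is
$-\epsilon\theta/(2\lth)+o(\epsilon)$. So (\ref{key2}) follows by dominated
convergence once we show that
\begin{equation}
|J_t|\lesssim\ell\quad(t\le T),\qquad
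\frac{J_t}{\ell}\to-\frac{A_d}{2\lth}\quad\text{for fixed }t/T\in(0,1].
\label{Jgoal}
\end{equation}

We first show that $J$ may be computed without branching. A superscript $0$
will denote the value at $\sigma=0$ and the same $\lambda$. By (\ref{psi}),
$\nu=2(1-\bar\kappa)\star N+O(\sigma\ell)=\nu^0+O(\epsilon)$, where
$\nu^0_t=2-2\Pi_t$. Summing (\ref{lin}) over translations for $k=2$, and using
(\ref{rules}) and $\omega_u\lesssim\epsilon$, we get
\begin{equation}
C^0_t=2\lambda\int_0^tp_{2u}\,\nu^0_{t-u}\,\dd u,\qquad
\wn{C^0}\lesssim1,\qquad\wn{C-C^0}\lesssim\epsilon .
\label{C}
\end{equation}
For $k=3$, the pair $(i,j)$ is either the two coincident points (the direct
term) or one of them and the third point (the exchange term). This gives
\[
H=\sS(2C-H)+\cE,\qquad \sS Z=\beta\star Z+4\lambda\sX Z,
\]
where $\beta_u=b_u*p_u$ and
\[
(\sX Z)_t(r)=\int_0^t\dd u\sum_zp_u(z)p_u(r-z)(p_u*Z_{t-u})(z).
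\]
By (\ref{rules}),
\begin{equation}
|\sX Z|\lesssim\wn Z\int_0^T\jb u^{1-\alpha}p_{2u}\,\dd u ,
\label{X}
\end{equation}
so $\sS$ is bounded for the norm $\wn\cdot$. The direct part of the error $\cE$
has norm $\lesssim I_T\lesssim\sigma\ell$. As in (\ref{X}), its exchange part
is bounded by $\int_0^T\omega_u\jb u^{1-\alpha}g_u\,\dd u$, and
$\omega_u\jb u^{1-\alpha}\lesssim\sigma\ell$ by (\ref{key1}). Hence
$\wn\cE\lesssim\sigma\ell$.

Let $\sR$ be the kernel that gives, for three walkers started at $(0,0,r)$, the
time of the first coalescence and the separation of the two that remain. As for
$\kappa$, we have $0\le\sR\le\sS$ and $(1+\sS)^{-1}=1-\sR$. Therefore
\begin{equation}
F=(1-2\sR)C-(1-\sR)\cE .
\label{F}
\end{equation}
Put $\kappa'_u=\kappa_u*p_u$, so that $1-\kappa'$ is the inverse of $1+\beta$.
Regarding these kernels as convolution operators, the identity
$(1+\beta+4\lambda\sX)(1-\sR)=1$ can be rearranged as
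\begin{equation}
1-2\sR=(1-2\kappa')-8\lambda(1-\kappa')\sX(1-\sR)
=(1-\kappa')\,[\,1-\beta-8\lambda\sX(1-\sR)\,].
\label{res}
\end{equation}
We have $\cJ_t[(1-2\kappa')Z]=\int_0^t(p_w*K_w,Z_{t-w})\,\dd w$. By (\ref{K})
and (\ref{scales}) this is $\lesssim\ell\wn Z$ in absolute value. By (\ref{X}),
the exchange term in (\ref{res}) contributes
$\lesssim\wn Z\int_0^T\jb u^{2-2\alpha}\dd u$. So
$|\cJ_t[(1-2\sR)Z]|\lesssim\ell\wn Z$, while for any $Z$ we have
$|\cJ_t[Z]|\lesssim T^{2-\alpha}\wn Z$. Equations (\ref{C}) and (\ref{F}) now
give
\begin{equation}
|J^0_t|\lesssim\ell,\qquad
|J_t-J^0_t|\lesssim\ell\epsilon+\sigma\ell T^{2-\alpha}=o(\ell).
\label{JJ}
\end{equation}

What is left is a problem of three coalescing walkers. Since
$C^0+F^0=2(1-\sR)C^0$, Eq.~(\ref{res}) gives
\begin{equation}
F^0=(1-\kappa')\star\Xi,\qquad
\Xi=(1-\beta)\star C^0-4\lambda\sX C^0-4\lambda\sX F^0 .
\label{Xi}
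\end{equation}
By (\ref{C}), (\ref{X}) and the bound (\ref{K}) for $p\star(1-b)$, we have
$|\Xi_s|\lesssim\int_0^T(|\delta|+\jb u^{1-\alpha})g_u\,\dd u$. Hence, for any
kernel of age $w$,
\begin{equation}
(g_w,|\Xi_s|)+(g_w,|F^0_s|)\lesssim|\delta|\jb w^{1-\alpha}+\jb w^{2-2\alpha}.
\label{dom}
\end{equation}
The first term on the right contributes at most of order
$|\delta|T^{2-\alpha}=o(\ell)$ to $J^0_t$.

For $d\ge4$ the second term is integrable. At $\sigma=0$, Eq.~(\ref{dual}) and
the symmetry $Y\to2-Y$ identify $C^0_s/2$ and $H^0_s/4$ with the probabilities
that the two, or the three, walkers have merged into one by time $s$. The walks
are transient, so as $s\to\infty$ and $\delta\to0$ these tend to $\pi_2$ and
$\pi_3$. By (\ref{C}), $2\pi_2=\lth G$. Dominated convergence then gives
$J^0_t\to\frac12(G,2\pi_2-4\pi_3)=-A_d/(2\lth)$, and the sum converges
absolutely by (\ref{dom}) and Fatou's lemma. This proves (\ref{Jgoal}) for
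$d\ge4$.

For $d=3$ the second term in (\ref{dom}) is $1/\jb w$. Values of $w$ outside
$[\ell,T/\ell]$ therefore contribute $o(\ell)$ to $J^0_t$. Inside this range,
$w\to\infty$, $s/w\to\infty$ with $s=t-w$, and $|\delta|\sqrt w\to0$. We
compute the limit of $w\,(p_{2w},\Xi_s)$ in this regime. The last term of $\Xi$
is negligible: by (\ref{dom}), its product with $p_{2w}$ is
$O(|\delta|/w+w^{-3/2}\ln w)$. For the other two, use (\ref{C}) and the
splitting (\ref{Ksplit}):
\begin{align*}
(p_{2w},[(1-\beta)\star C^0]_s)&=2\lambda\int_0^s\dd u\;\nu^0_{s-u}\Bigl\{
\Bigl(\int_u^\infty\bar b_v\,\dd v-\delta\Bigr)p_{2u+2w}(0)
+\int_0^u\dd v\,\bigl[\bar b_v\,p_{2u+2w}(0)-(b_v,p_{2u+2w-v})\bigr]\Bigr\},\\
(p_{2w},[\sX C^0]_s)&=2\lambda\iint_{u+v\le s}\dd u\,\dd v\;\nu^0_{s-u-v}
\sum_zp_u(z)\,p_{u+2w}(z)\,p_{u+2v}(z).
\end{align*}
The term in $\delta$ is $O(|\delta|w^{-1/2})=o(1/w)$. The other three
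integrands are bounded by constants times $u^{-1/2}(u+w)^{-3/2}$,
$v^{-1/2}(u+w)^{-5/2}$ and $(u+w)^{-3/2}(u+v)^{-3/2}$, respectively. All are
integrable once $u$ and $v$ are measured in units of $w$. By the local limit
theorem and dominated convergence, we may thus replace $p$ by the Gaussian
kernel, $\nu^0$ by $1$, and $s$ by $\infty$. In Fourier space $C^0$ becomes
$\lambda/k^2$, and the two terms become
\begin{gather*}
\frac{\lambda}{k^2}\int_0^\infty\frac{2\lambda\,\dd v}{(8\pi v)^{3/2}}
\bigl(1-e^{-3vk^2/2}\bigr)=\frac{\sqrt3\,\lambda^2}{8\pi k},\\
4\lambda\int\frac{\dd^3q}{(2\pi)^3}\,
\frac{\lambda}{q^2\,(k^2+q^2+|\mathbf k+\mathbf q|^2)}
=\frac{\lambda^2}{2\pi^2k}\int_0^\infty\frac{\dd x}x\ln\frac{1+x+x^2}{1-x+x^2}
=\frac{\lambda^2}{6k}.
\end{gather*}
Their difference is $-(4\pi-3\sqrt3)\lambda^2/(24\pi k)$, and
$\int\dd^3k\,(2\pi)^{-3}e^{-2wk^2}/k=1/(8\pi^2w)$.

The factor $1-\kappa'$ in (\ref{Xi}) multiplies this limit by
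$1-\Pi_\infty\to\frac12$. Indeed, $\nn{\kappa'_v*p_{2w}-\bar\kappa_vp_{2w}}w$
tends to $0$ for fixed $v$ and is $\lesssim\jb v^{-3/2}$, so (\ref{dom}) allows
us to pass to the limit in the integral over $v$. We conclude that
\begin{equation}
w\,(p_{2w},F^0_s)\to-\frac{4\pi-3\sqrt3}{384\pi^3}\,\lth^2=-\frac{A_3}{4\lth}.
\end{equation}
Integrating over $w\in[\ell,T/\ell]$ and using $\ln T\sim2\ell$, we obtain
(\ref{Jgoal}) for $d=3$. The proof of (\ref{key2}) is complete.

We must still show that the system survives when $\theta<A_d$, that is, when
$N_T-1$ is positive and of order $\epsilon$. Growth over one period is not
enough by itself, because different families compete. Recolour all the
particles of $\xi$ with distinct colours at the times $0,T,2T,\dots$, and give
the initial particle the weight $1$. At the end of a period, a particle
receives $1/N_T$ times the total weight of the particles whose colours it
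carries. The total weight $W_n$ after $n$ periods has mean $1$. We look for an
even function $\gamma\ge0$ such that, with $h(a,a)=T$ and
$h(a,a')=1+\gamma(x_a-x_{a'})$ for distinct particles,
\begin{equation}
\E\sum_{a\in\xi^i_T}\ \sum_{a'\in\xi^j_T}h(a,a')\le N_T^2\,h(i,j)
\label{lyap}
\end{equation}
for any two particles $i,j$, equal or not. Given (\ref{lyap}), the mean of the
sum of $h$ over all pairs, each counted with the product of its two weights,
cannot increase from one period to the next. Then $\E W_n^2\le T$, and
$\mathbb{P}(W_n>0)\ge1/T$ for all $n$, which is survival.

Suppose that $\wn\gamma\le c_1T$, with $c_1$ independent of $\sigma$. By
(\ref{tree}), (\ref{rules}) and (\ref{scales}), for $s\le T$,
\begin{equation}
\sum_{x,x'}\tau^{(2)}_s(x,x')\,[1+\gamma(x-x')]\lesssim
\sigma\int_0^T(1+c_1T\jb u^{1-\alpha})\,\dd u=o(\epsilon)\,T .
\label{same}
\end{equation}
For $i=j$ the left side of (\ref{lyap}) is therefore $[N_T+o(\epsilon)]T$,
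which is less than $N_T^2T$.

Now let $i\ne j$ start at $0$ and $r$. Given the history of colour $i$, the
particles that carry $j$ but not $i$ evolve as $\xi$ with additional deaths.
Their conditional mean density is thus at most $\tau_s(\cdot-r)$. Any other
particle $a'$ of $\xi^j_T$ descends from the coalescence, at some time $s$, of
one of these with a particle $i'$ of colour $i$. Recolour the particles of
$\xi^i_s$ at that moment. Then either $a$ also descends from $i'$, or it
descends from another particle of $\xi^i_s$ and does not carry the colour of
$i'$. In the second case the same conditional bound applies again. The left
side of (\ref{lyap}) is therefore at most
\begin{multline*}
[\tau_T*\tau_T*(1+\gamma)](r)+2\lambda\int_0^T\dd s\sum_z\tau_s(z-r)
\Bigl\{\tau_s(z)\,[N_{T-s}+o(\epsilon)]\,T\\
+\sum_{z'}\tau^{(2)}_s(z,z')\,[\tau_{T-s}*\tau_{T-s}*(1+\gamma)](z-z')\Bigr\},
\end{multline*}
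where we used (\ref{same}) in the first case. In the last term, bound
$\tau^{(2)}_s$ by (\ref{tree}) and call $u$ the duration of its two branches.
The sum over $z'$ is then $\lesssim(1+c_1)T\jb u^{1-\alpha}$. Since
$\sigma T^{2-\alpha}\to0$, the whole integral term is at most
$T\int_0^T\tilde g_s(r)\,\dd s$ for small $\sigma$, where
\[
\tilde g_s=5\lambda\,\tau_s*\tau_s
+T^{\alpha-2}\int_0^s\jb u^{1-\alpha}\,\tau_s*\tau_{s-u}*\tau_u\,\dd u
\]
is a kernel of age $s$ that does not depend on $\gamma$ or $c_1$. With
$\mu=\tau_T/N_T$, inequality (\ref{lyap}) thus holds for
\[
\gamma=T\sum_{n\ge0}\mu^{*2n}*\int_0^T\tilde g_s\,\dd s .
\]

It remains to check that $\wn\gamma\lesssim T$. By (\ref{rules}), it suffices
that $\|\mu^{*2n}\|_\infty\lesssim(nT)^{-\alpha}$ for $n\ge1$. By (\ref{key1}),
$\|\mu-p_T\|_1\to0$. Hence the Fourier transform satisfies
$\hat\mu\ge-\frac12$ and, for some constant $c>0$,
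\[
1-\hat\mu(k)\ge\sum_{|x|\le\sqrt T}\mu(x)(1-\cos k\cdot x)\ge c\min(1,Tk^2),
\]
because $p_T$ is at least a constant times $T^{-d/2}$ on this ball. We also
have $\int\hat\mu^2\lesssim\|\mu\|_\infty\lesssim T^{-\alpha}$. Splitting the
integral of $\hat\mu^{2n}$ at $|k|=T^{-1/2}$ gives, for some $c'>0$,
$\|\mu^{*2n}\|_\infty\lesssim(nT)^{-d/2}+e^{-c'n}T^{-\alpha}$, as required.
This proves survival for $\theta<A_d$, and with it (\ref{main3}) and
(\ref{main4}).

Let us discuss these results. They establish that a transition exists in every
dimension $d\ge3$, as conjectured in Ref.~\cite{ccd}, and that its threshold is
(\ref{th}). In $d=3$ the boundary near the threshold is
\[
\sigma\simeq\frac{\lambda-\lth}{A_3\ln[1/(\lambda-\lth)]},
\]
so its slope there is zero. The slope vanishes only logarithmically, which is
compatible with the nearly straight line seen in simulations. The logarithm
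collects the three-walker encounters at all distances between the lattice
spacing and $1/\sigma$. The combination $4\pi-3\sqrt3$ is the one that Wu found
in the logarithmic term of the energy of the dilute Bose gas \cite{wu}, which
is also a three-body effect.

For $d\ge4$ the logarithm is absent, and $A_d\to\frac13$ as $d\to\infty$. To
see this, note that $\pi_3\le\pi_2=G/[2G(0)]$. The terms $r\ne0$ in
(\ref{main4}) thus add up to at most $\sum_{r\ne0}G(r)^2/G(0)^2$ in absolute
value, which tends to $0$ \cite{ms}. For $r=0$, the first event is a
coalescence with probability $\lth/(\lth+d)\to\frac23$, because $\lth\sim2d$. A
walker that hops first meets the others again with vanishing probability. So
$\pi_3(0)\to\frac23\cdot\frac12$, while $\pi_2(0)=\frac12$. The slope
$1/A_d$ at threshold therefore tends to $3$.

We close with the regime of weak diffusion, where a short argument suffices. In
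the single-site model of Ref.~\cite{ch}, a particle that hops founds a new
family, and reactions occur only within families. Let $f_t$ be the mean size of
a family of age $t$. The mean population descended from one particle obeys
$N^{\rm ss}=f+2d\,f\star N^{\rm ss}$. The dualities (\ref{dual}) also hold on a
single site with an additional death rate $2d$ \cite{as}. So $f$, and hence
$N^{\rm ss}$, is unchanged if the families follow the rules of $\xi$.

In that version, call the initial particle real and let the offspring of real
particles be real. Let a coalescence that involves a real particle yield a real
one. Finally, let each pair of real particles of different families on the same
site turn one of its members unreal at rate $2\lambda$. The real particles then
form a copy of $\xi$, so that
\begin{equation}
N_t\le N^{\rm ss}_t\qquad\text{for all }t,\ d,\ \lambda,\ \sigma .
\end{equation}
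This is the bound left open in Ref.~\cite{ch}. It is a particle counterpart of
Hutzenthaler's comparison theorem for interacting diffusions \cite{hu}. It
implies extinction whenever $2d\int_0^\infty f_t\,\dd t<1$.

The size $n$ of a family is now a birth-death chain with rates $2\sigma n$ and
$n[2d+\sigma+(n-1)\lambda]$. Balancing the mean numbers of upward and downward
steps gives the mean time spent in each state. With $s=\sigma/\lambda$, we find
\[
2d\int_0^\infty f_t\,\dd t
=\sum_{k\ge0}\frac{2d\,(2\sigma)^k}{\prod_{j=0}^k(2d+\sigma+j\lambda)}
\le\frac{2d}{2d+\sigma}\Bigl[1+2s\int_0^1(1-x)^se^{2sx}\,\dd x\Bigr].
\]
The last integrand is at most $(e/2)^s$, which proves (\ref{weak}). Hence
$\lambda_c(\sigma)$ is finite for every $\sigma$ and $d$. Moreover
$\sigma/\lambda\ge\ln(\lambda/4d)/(1-\ln2)$ throughout the active phase, so the
boundary has no straight asymptote at large $\lambda$.

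To summarise, we have proved the value of the annihilation threshold of BARW in
all dimensions $d\ge3$, and obtained the leading correction to it exactly. This
correction is linear in $\sigma$ for $d\ge4$ and carries a logarithm with the
amplitude (\ref{main3}) in $d=3$. We have not evaluated the sum (\ref{main4})
in any finite dimension, and have shown it to be positive only for large $d$.
The constant under the three-dimensional logarithm is not determined either. It
should depend on the critical region of directed percolation, which our
argument does not enter. Equation (\ref{main3}) provides an exact test for
nonperturbative renormalisation schemes and for simulations at small branching
rate.

\end{document}
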